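\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\begin{document}
\title{Plasticity Excludes the Cusp of Stress-Driven Surface Diffusion and Bounds the Tip Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Surface diffusion sharpens the grooves of a stressed elastic solid into cusps, and a simulation of one model has indicated that plastic flow stops the sharpening. This is proved here for every flow rule that limits the stress. The tip radius of a groove stays above a universal multiple of $\gamma E/s_y^2$, where $\gamma$ is the surface energy, $E$ is Young's modulus and $s_y$ is the yield stress, as long as the tangent turns by at most $209^\circ$ across the tip. A cusp turns by $180^\circ$, so it cannot form at any load. The proof needs no smoothness of the stress. In antiplane shear it also excludes the cusp for power-law hardening with any exponent below the elastic one.
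\end{abstract}
\maketitle

We consider a stressed solid whose traction-free surface changes shape by diffusion \cite{Mullins}. Strain energy raises the chemical potential at the bottom of a groove, so that matter leaves it and the groove deepens. This is the Asaro-Tiller-Grinfeld (ATG) instability \cite{AT,Grinfeld}. Computations for elastic solids find that the tip radius then shrinks to zero in finite time, leaving a cusp \cite{YS,CG}. One would like to know which properties of a real material prevent this, and what length replaces the vanishing radius.

Three remedies have been put forward. Brener and Spatschek selected the tip by inertia \cite{BS}. Lo, Pomyalov, Procaccia and Zylberg coupled the surface to an amorphous elasto-plastic bulk, and saw the tip decelerate in a simulation of a perturbed circular hole \cite{LPPZ}. Spatschek, Brener and Pilipenko computed steady cracks in a viscoelastic medium \cite{SBP}. These works rest on scaling and numerics. The rigorous theory of the elastic problem gives short-time existence and the stability of strictly stable shapes \cite{FJM}. Without stress, the bending energy must diverge at a singularity \cite{DKS,Chou}, and nearly circular curves remain smooth \cite{Wheeler}. None of these theorems decides whether plasticity removes the cusp.

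In this Letter we prove that it does, and we bound the tip radius and the mean tip speed. As in \cite{FJM}, we regard the strain energy as a forcing term, but we use only its size. On the scale of a shrinking tip a bounded forcing disappears, and what remains is a stress-free motion that has existed for all past time. We show that such a motion is a straight line at rest if its total turning is at most $3.65$. The argument reaches the cusp because this number exceeds $\pi$.

The model is a hole in a planar solid, bounded by a closed curve $\Gamma_t$, $0<t<T$. Let $s$ be the arclength, $\theta$ the tangent angle, and $\kappa=\theta_s$ the curvature, which is positive for a circular hole. The chemical potential is $\mu_0-\gamma\kappa+{\cal E}$, with ${\cal E}$ the elastic energy density at the surface \cite{LPPZ}. The normal velocity into the hole is
\beq
V=-D\,\partial_s^2(\kappa-f)+v,\qquad f={\cal E}/\gamma . \label{law}
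\eeq
Here $D$ has dimension length$^4$/time, and $v$ is the contribution of the bulk motion, which is dropped in small-strain theory. The fields $f$ and $v$ may depend on the history in any way.

We set $D=1$ until the discussion. Where the curve is a graph $y=h(x,t)$, put $u=h_x$ and $g=(1+u^2)^{1/2}$. Then $\kappa=u_x/g^3$, and Eq.~(\ref{law}) becomes
\beq
h_t+(au_x)_{xx}=G_{xx}+F_x+H, \label{graph}
\eeq
\[
a=g^{-4},\quad G=\frac fg,\quad F=-\frac{(\kappa-f)uu_x}{g^{3}},\quad H=gv .
\]
By a solution we mean a family of closed immersed curves $X(\xi,t)$ that obeys Eq.~(\ref{graph}) in the sense of distributions. We require $f$ and $v$ to be locally bounded and measurable, and $X$ and $X_\xi$ to be locally Lipschitz for the distance $|\xi-\xi'|+|t-t'|^{1/4}$. Classical solutions qualify. None of our estimates depends on these local bounds.

The {\em tip radius} $\rho(t)$ is the largest $r$ such that
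\beq
|\theta(s)-\theta(s')|\le(|s-s'|/r)^{3/4}\quad{\rm for}\ |s-s'|\le r .
\eeq
It equals the radius for a circle, and it vanishes for a curve with a corner or a cusp. The {\em total turning} of an arc is $\int|\kappa|\,ds$.

{\em Theorem. There is a universal $\varepsilon>0$ with the following property. Take a solution and a length $\ell>0$, and put $r(t)=\min\{\rho(t),\ell\}$. Suppose that at every time

(i) $|f|\le\varepsilon/r(t)$ and $|v|\le\varepsilon/r(t)^3$;

(ii) every arc of length at most $r(t)/\varepsilon$ has total turning at most $3.65$.

\noindent Then $\rho(t)\ge\varepsilon\min\{\ell,t^{1/4}\}$ for $0<t<T$.}

We prove this through three lemmas. The first treats the stress-free motion, and the other two justify the passage to it.

{\em Lemma 1. Let a smooth family of complete curves move by $V=-\kappa_{ss}$ for all $t\le0$, with $\kappa$ and each of its derivatives bounded. If $K=\int|\kappa|\,ds\le3.65$ at all times, the family is a straight line at rest.}

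{\em Proof.} The interpolation inequality $\|\partial_s^j\kappa\|_2^2\le C\|\kappa\|_1\|\partial_s^{2j}\kappa\|_\infty$ bounds every derivative of $\kappa$ in $L^2$. Along normal trajectories $\kappa_t=V_{ss}+\kappa^2V$ and $\partial_t\,ds=-\kappa V\,ds$. We may therefore integrate over the whole curve and find, for the bending energy ${\cal B}=\int\kappa^2ds$,
\beq
\dot{\cal B}=-P,\qquad P=\int(2\kappa_{ss}^2+\kappa^3\kappa_{ss})\,ds .
\eeq
We claim that, with $m=\max|\kappa|$,
\beq
P\ge\tfrac12(3.655-K)\,m^5 . \label{key}
\eeq
By scaling, translation and a change of sign we may assume $\kappa(0)=m=1$.

We use an even comparison function $\phi(s)$. Let $w_0=\arctan(4/3)$. For $s\ge0$ put $x=s-1-2w_0$ and $w=-(1+x)/2$, and define
\beq
\phi=\begin{cases}
\frac32-2\cos w+\sin w, & x\le-1,\\
(x^2-3)/4, & -1\le x\le1,\\
-(3-x)^2/8, & 1\le x\le3,\\
0, & x\ge3.
\end{cases}
\eeq
This function is $C^1$ for $s>0$, and $\phi'(0^+)=-11/10$. On the first piece $\phi\ge-\frac12$ and $\phi''=\frac38-\frac14\phi$, with $\phi\le\frac{11}{10}$. On the second, $-\frac34\le\phi\le-\frac12$ and $\phi''=\frac12$. On the third, $-\frac12\le\phi\le0$ and $\phi''=-\frac14$. Hence, for both signs,
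\beq
\pm\phi''+\tfrac18(1\pm2\phi)_+\le\tfrac12\qquad(s\ne0). \label{cert}
\eeq
Integrating piece by piece, with $w_0=0.927295\ldots$, gives
\[
\int_0^\infty\!\phi^2ds=\Big(\frac{19w_0}2-\frac{208}{25}\Big)+\frac9{10}+\frac1{10}<1.49 .
\]

Completing a square shows that
\[
2\kappa_{ss}^2+\kappa^3\kappa_{ss}\ge-\phi\kappa_{ss}-\tfrac18(\kappa^3+\phi)^2 .
\]
We integrate this and move two derivatives onto $\phi$. The kink at $s=0$ contributes $-2\phi'(0^+)=11/5$, so
\begin{align*}
P+\frac K2\ge{}&\frac{11}5-\frac14\int_0^\infty\phi^2ds\\
&+\int\Big[\frac{|\kappa|}2-\phi''\kappa-\frac{\kappa^6+2\phi\kappa^3}8\Big]ds .
\end{align*}
Since $|\kappa|\le1$, we have $\kappa^6+2\phi\kappa^3\le|\kappa|(1\pm2\phi)_+$, where $\pm$ is the sign of $\kappa$. By (\ref{cert}) the bracket is nonnegative. The other two terms sum to more than $1.8275$, which proves (\ref{key}).

Finally ${\cal B}\le Km$, so $\dot{\cal B}\le-c{\cal B}^5$ with a universal $c>0$. Thus ${\cal B}(t)\le[4c(t-t_0)]^{-1/4}$ for every $t_0<t$. Letting $t_0\to-\infty$ gives $\kappa\equiv0$, and then $V\equiv0$. $\square$

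The strain energy of a plastic solid need not be differentiable, so the bending energy cannot be used in Eq.~(\ref{law}) itself. We work instead with Eq.~(\ref{graph}). For $z=(x_0,t_0)$ let $Q_r(z)$ be the cylinder $|x-x_0|<r$, $t_0-r^4<t\le t_0$, and write $Q_r=Q_r(0)$. H\"older classes $C^\alpha$ and seminorms $[\,\cdot\,]_\alpha$ refer to the distance $d=\max\{|x-x'|,|t-t'|^{1/4}\}$.

Let $\Phi$ be the fundamental solution of $\partial_t+\partial_x^4$. It satisfies $|\partial_x^k\Phi|\le Cd^{-1-k}$, with $d$ measured from the origin. We use three standard linear estimates.

(a) Convolution with $\partial_x^4\Phi$ is bounded on $L^q$ for $1<q<\infty$ \cite{FR}.

(b) Let $Y$ be supported in $Q_1$, with $\iint_{Q_r(z)}|Y|\le r^{k+1+\alpha}$ for all cylinders, where $0<\alpha<1$. Then $\partial_x^k\Phi*Y$ is bounded in $C^\alpha$. This follows by summing the bounds on the kernel and its differences over dyadic shells.

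(c) If $w_t+(aw_{xx})_{xx}=Y_{xx}$ weakly, with $a,Y\in C^\alpha$ and $a$ bounded below by a positive constant, then $w_{xx}\in C^\alpha$ on smaller cylinders, with the corresponding estimate \cite{DZ}.

{\em Lemma 2. There are universal $\delta>0$ and $C$ as follows. Let $h$ solve Eq.~(\ref{graph}) in $Q_1$, with $u_x$ bounded, $|u|\le\delta$, $[u]_{3/4}\le\delta$ and $|f|,|v|\le1$. Then on $Q_{1/2}$}
\beq
\|u_x\|_{L^{40}}+[u]_{7/8}+[h]_1\le C . \label{gain}
\eeq

{\em Proof.} We have $|G|\le1$, $|H|\le2$, $|F|\le2\delta(1+u_x^2)$ and $|1-a|\le2\delta^2$. We first estimate $I(z,r)=\iint_{Q_r(z)}u_x^2$ for $Q_r(z)\subset Q_1$.

Take standard cutoffs $\chi(x)$ and $\zeta(t)$ whose product is $1$ on $Q_{r/2}(z)$ and vanishes near the sides and bottom of $Q_r(z)$. Put $w=h-u(z)(x-x_0)-b(t)$, with $b$ chosen so that $\int w\chi\,dx=0$. Then $|w_x|\le\delta r^{3/4}$ and $|w|\le2\delta r^{7/4}$, so
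\[
(w\chi)_x=O(\delta),\qquad(w\chi)_{xx}=\chi u_x+O(\delta r^{-1/4}).
\]
Test Eq.~(\ref{graph}) with $w\chi\zeta$. The term containing $\dot b$ vanishes, and we obtain
\begin{align*}
\iint\zeta au_x(w\chi)_{xx}\le{}&\iint\Big\{\tfrac12w^2\chi\dot\zeta+\zeta G(w\chi)_{xx}\\
&\qquad-\zeta F(w\chi)_x+\zeta Hw\chi\Big\}.
\end{align*}
The cylinder has measure $2r^5$, so Young's inequality gives
\beq
I(z,r/2)\le C_0\delta\,I(z,r)+Cr^{9/2}, \label{cacc}
\eeq
with $C_0$ independent of $\delta$.

We now use Simon's absorption argument \cite{Simon}. Let $J$ be the supremum of $r^{-9/2}I(z,r)$ over $Q_{2r}(z)\subset Q_1$. It is finite because $u_x$ is bounded. Cover $Q_r(z)$ by a fixed number of cylinders $Q_{r/4}(z')$ with $z'\in Q_r(z)$, and apply (\ref{cacc}) to each. Since $Q_r(z')\subset Q_1$, this yields $J\le C_1\delta J+C$. For small $\delta$ we get $J\le C$, and hence for all $z$ and $r$
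\beq
\iint_{Q_r(z)\cap Q_{3/4}}(1+u_x^2)\le Cr^{9/2}. \label{morrey}
\eeq

Next let $U=\eta u$, where the cutoff $\eta$ is $1$ on $Q_{1/2}$ and is supported in $Q_{3/4}$. Differentiating Eq.~(\ref{graph}) and commuting $\eta$ with the derivatives gives
\beq
U_t+U_{xxxx}=\partial_x^3[(1-a)U_x+\tilde G]+\sum_{j=0}^2\partial_x^jF_j . \label{U}
\eeq
All sources are supported in $Q_{3/4}$, with $|\tilde G|\le C$ and $|F_j|\le C(1+u_x^2)$. Solve (\ref{U}) by convolution with $\Phi$. The contribution of the $F_j$ to $U_x$ is bounded, because their kernels are $O(d^{-4})$ and the exponent in (\ref{morrey}) exceeds $4$. By (a),
\[
\|U_x\|_{L^{40}}\le C_2\delta^2\|U_x\|_{L^{40}}+C ,
\]
which bounds $\|U_x\|_{L^{40}}$ for small $\delta$. A function bounded in $L^{40}$ has integral $O(r^{4+7/8})$ over $Q_r(z)$. Applying (b) to every term of (\ref{U}) therefore bounds $[U]_{7/8}$.

Lastly, let $r=|t-t'|^{1/4}$ be small, and test Eq.~(\ref{graph}) with $\chi$ between these two times. By (\ref{morrey}), $|\int[h(t)-h(t')]\chi\,dx|\le Cr^2$. Together with $|u|\le\delta$ this gives $|h(x,t)-h(x,t')|\le Cr$. Larger time differences follow by addition. $\square$

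{\em Lemma 3. Let $h_n$ satisfy the hypotheses of Lemma 2, with $h_n(0,0)=0$ and with $f_n,v_n\to0$ uniformly. Along a subsequence, $h_n$ and $u_n$ converge uniformly on $Q_{1/2}$. The limit is a smooth solution of $V=-\kappa_{ss}$ on $Q_{1/4}$, with universal bounds on all derivatives.}

{\em Proof.} The convergence follows from (\ref{gain}). Put $w=h_n-h_m$, and test the difference of the two equations with $w\eta$, for a cutoff $\eta$ in $Q_{1/2}$. Apart from $\iint\eta a_nw_{xx}^2$, every term is a product of a function bounded in $L^1$ and one that tends uniformly to zero. So $\partial_xu_n$ converges in $L^2_{\rm loc}$, and the limit satisfies
\[
h_t+(ah_{xx})_{xx}=F_x,\qquad F=-uu_x^2/g^6\in L^{20}.
\]
Let $W=\partial_x\Phi*(\eta F)$. By (b), $W_{xx}\in C^{3/4}$. Where $\eta=1$, the function $h-W$ solves the equation in (c) with $Y=(1-a)W_{xx}$. Hence $h_{xx}\in C^{3/4}$.

Suppose now that $h$ has $k\ge2$ space derivatives in $C^{3/4}$. The difference quotients in $x$ of $\partial_x^{k-2}h$ solve the equation in (c), with $Y$ uniformly bounded in $C^{3/4}$. Thus $\partial_x^{k+1}h\in C^{3/4}$ on a slightly smaller cylinder. Induction bounds all space derivatives, and the equation bounds the time derivatives. $\square$

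{\em Proof of the Theorem.} We use a regularity scale in the manner of White \cite{White}. Consider a point of $\Gamma_t$, and take axes along its tangent and normal, with the origin of space and time at that point. We say that it has a {\em chart of size} $r<t^{1/4}$ if the sheet of the solution through it is a graph over $Q_r$ with $[u]_{3/4}\le\delta r^{-3/4}$. In particular $|u|\le\delta$ there. Let $R(t)$ be the supremum of the sizes available at all points of $\Gamma_t$. Then $R\le\rho$, and $R$ has a positive lower bound on compact time intervals. We prove the stronger statement
\beq
R(t)\ge\varepsilon\min\{\ell,t^{1/4}\}. \label{R}
\eeq

Suppose that it fails for a sequence of solutions with $\varepsilon=\varepsilon_n\to0$. For each $n$, start at a time $t^0$ where it fails, and apply the doubling procedure of \cite{PQS}. If $R$ falls below $R(t^k)/2$ somewhere in $[t^k-R(t^k)^4/\varepsilon,\,t^k]$, call such a time $t^{k+1}$ and repeat. These intervals have total length at most $\frac{16}{15}\varepsilon^3t^0<t^0/2$. The procedure therefore stops, since $R$ is bounded below on $[t^0/2,t^0]$.

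Shift the last time to $0$, and rescale so that $R(0)=3$. The rescaling $(x,t,f,v)\to(x/\lambda,t/\lambda^4,\lambda f,\lambda^3v)$ preserves the equation and the hypotheses. Now $R(t)\ge3/2$ for $-81/\varepsilon_n\le t\le0$, and $\ell\ge3/\varepsilon_n$. On this time interval every point has a chart of size $1$, we have $|f|,|v|\le\varepsilon_n$, and arcs of length $1/\varepsilon_n$ have total turning at most $3.65$. Some point $z_n$ at time $0$ has no chart of size $4$. Place it at the origin with a horizontal tangent.

Follow $z_n$ backwards along the lines $x=0$ of successive charts, and measure arclength from this marked point. By (\ref{gain}), neighboring charts overlap for a fixed length of time. Any bounded part of the half-plane of $s$ and $t\le0$ is therefore covered by a bounded number of the inner cylinders $Q_{1/4}$. Lemma 3 and a diagonal argument give a subsequence whose positions and tangents converge locally uniformly. The limit is a smooth family of complete curves moving by $V=-\kappa_{ss}$ for $t\le0$, with bounded curvature and derivatives. Total turning is lower semicontinuous under this convergence, so it is at most $3.65$. By Lemma 1 the limit is the horizontal axis at rest.

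For large $n$ the sheet through $z_n$ is thus a graph over $Q_4$, with $\sup|u_n|\to0$. Moreover $[u_n]_{7/8}\le C$ on $Q_4$. Indeed this bound holds in each inner cylinder, and the bound on $[h]_1$ makes a small rotation of the axes bi-Lipschitz for $d$. Interpolation gives $[u_n]_{3/4}\to0$. Then $z_n$ has a chart of size $4$, a contradiction. $\square$

{\bf Results and Discussion}: We restore $D$. Let us say that a {\em simple tip singularity} forms at a finite time $T$ if $\liminf_{t\to T}\rho(t)=0$ while, for some $\ell_g>0$ and all $t$ near $T$, arcs of length at most $\ell_g$ have total turning at most $3.65$. A groove closing into a cusp turns by $\pi$, and one closing into a corner turns by less. The definition leaves a further $29^\circ$ for overhangs and ripples.

Consider first a solid whose deviatoric stress obeys $(s_{ij}s_{ij}/2)^{1/2}\le s_y$. This condition does not restrict the pressure in the bulk. On a traction-free boundary, however, the only in-plane stress component is the tangential one, $\sigma$, and the condition reads $|\sigma|\le2s_y$. With ${\cal E}=(1-\nu^2)\sigma^2/2E$, where $\nu$ is the Poisson ratio, we obtain
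\beq
0\le f\le\frac1{\ell_y},\qquad\ell_y=\frac{\gamma E}{2(1-\nu^2)s_y^2}.
\eeq
Suppose also that $|v|\le v_0$, and put $\ell_v=(D/v_0)^{1/3}$, with $\ell_v=\infty$ when $v=0$. The choice $\ell=\varepsilon\min\{\ell_y,\ell_v,\ell_g\}$ satisfies both hypotheses of the Theorem, and gives our main result.

{\em Corollary 1. If the stress obeys the yield condition on the surface and $|v|\le v_0$, no simple tip singularity can form. As long as arcs of length at most $\ell_g$ have total turning at most $3.65$,}
\beq
\rho(t)\ge r_*=\varepsilon^2\min\{\ell_y,\ \ell_v,\ \ell_g,\ (Dt)^{1/4}\}. \label{main}
\eeq

In small-strain theory, with $\ell_g\ge\ell_y$, the tip radius thus stays above $\varepsilon^2\ell_y$ after an initial transient. This bound is independent of the load, the initial shape and the flow rule. By (\ref{R}) and the bound on $[h]_1$, the surface moves by at most $Cr_*$ in a time of order $r_*^4/D$. Its mean speed is therefore at most a universal multiple of $D/\ell_y^3\propto D(s_y^2/\gamma E)^3$. That the yield threshold should set the radius of a crack tip was proposed by Langer \cite{Langer}, and $\ell_y$ is the familiar size of the plastic zone at the Griffith load.

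The yield bound alone cannot give a larger scale. Take a slot with long straight sides and semicircular ends of radius $\ell_y$, with $f=1/\ell_y$ on the ends and $f=0$ on the sides. Then $\kappa-f=0$, so the slot is stationary. It has $\rho=\ell_y$, while $\ell_g$ and $t$ are as large as we like.

The simulation of \cite{LPPZ} lets the bulk relax plastically before every diffusion step. Corollary 1 applies to the continuous evolution whenever such relaxation keeps the surface stress below a fixed ceiling, which then takes the place of $s_y$. The internal variables of the plasticity model play no further role.

A ceiling is more than the Theorem needs. Hypothesis (i) allows $f\le C\min\{\rho,\ell_0\}^{-\beta}$ for any $0\le\beta<1$ and any fixed length $\ell_0$, since we can choose $\ell\le\ell_0$ with $C\ell^{1-\beta}\le\varepsilon$. An elastic crack tip has $\sigma^2\propto1/\rho$, which is exactly the excluded case $\beta=1$. We now show that any power-law hardening falls on the safe side in antiplane shear.

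Let the stress be proportional to the strain raised to a power $N$, with $0<N<1$, as in the usual deformation theory of notches \cite{Rice}. The stress function $\psi$ vanishes on $\Gamma_t$ and solves $\nabla\cdot(|\nabla\psi|^{p-2}\nabla\psi)=0$ in the solid, with $p=1+1/N>2$. The elastic energy density is proportional to $|\nabla\psi|^2$. We take $v=0$ and an embedded hole, whose area $\pi\ell_0^2$ is then conserved. We extend $\psi$ by zero into the hole.

{\em Corollary 2. Suppose that $\int|\nabla\psi|^p$, taken over discs of radius $\ell_0$ centered on $\Gamma_t$, stays bounded. Then no simple tip singularity can form, for any $0<N<1$.}

{\em Proof.} We adapt Bonnet's monotonicity argument \cite{Bonnet}. Let $A(r)$ be the integral of $|\nabla\psi|^p$ over the disc of radius $r<\ell_0$ about a point of $\Gamma_t$. The circle bounding this disc meets $\Gamma_t$, so $\psi$ vanishes somewhere on it. The first Dirichlet eigenvalue of the $p$-Laplacian on an interval of length $2\pi r$ is $(p-1)[pr\sin(\pi/p)]^{-p}$ \cite{Lindqvist}. With norms taken on the circle and $\partial_\tau$ the tangential derivative, this gives
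\[
\|\psi\|_p\le rp\,(p-1)^{-1/p}\|\partial_\tau\psi\|_p .
\]
Since $p\ge2$, we also have $\|\partial_\tau\psi\|_p^p+\|\partial_r\psi\|_p^p\le\|\nabla\psi\|_p^p$. Hence $\|\partial_\tau\psi\|_p\|\partial_r\psi\|_p\le4^{-1/p}\|\nabla\psi\|_p^2$. Integration by parts and H\"older's inequality now yield, for almost every $r$,
\[
A(r)=\oint\psi|\nabla\psi|^{p-2}\partial_r\psi\le\frac{rA'(r)}\lambda,\quad\lambda=\frac{[4(p-1)]^{1/p}}p .
\]
So $A(r)\le Cr^\lambda$, and Morrey's inequality gives $|\psi|\le Cr^{1-(2-\lambda)/p}$ in the disc.

Take $r$ to be a small multiple of $\min\{\rho,\ell_0\}$. The arc through the center is then a graph with bounded $C^{1,3/4}$ norm in units of $r$. In a box on the solid side of this arc, the subsolution $|\psi|$ lies below the $p$-harmonic function with the same boundary values. That function vanishes on the arc, so the boundary gradient estimate of \cite{Lieberman} bounds its gradient at the center by $C\sup|\psi|/r$. The same bound follows for $\nabla\psi$, and therefore
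\[
f\le C\min\{\rho,\ell_0\}^{-\beta},\qquad\beta=2(2-\lambda)/p .
\]
The condition $\beta<1$ reads $[4(p-1)]^{1/p}>p(4-p)/2$. For $2<p\le3$ the left side is at least $2$ and the right side is less than $2$. For $3<p<4$ the left side exceeds $8^{1/4}>3/2$, and the right side is less than $3/2$. For $p\ge4$ the right side is not positive. The Theorem therefore applies. $\square$

These results are a priori estimates. They hold for every solution, but they do not construct one for a given bulk model, and $\varepsilon$ is not computed. For rate-dependent plasticity the required bound on the stress has to be checked separately. We have also not excluded self-contact of the surface, or the collapse of a loop that turns by more than $3.65$. Some restriction on the turning is unavoidable for immersed curves, because a figure eight shrinks to a point even without stress \cite{Edwards}. The singularity that plasticity was proposed to cure, a single groove sharpening into a cusp, is excluded at every load.

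\begin{thebibliography}{99}
\bibitem{Mullins} W. W. Mullins, J. Appl. Phys. {\bf 28}, 333 (1957).
\bibitem{AT} R. J. Asaro and W. A. Tiller, Metall. Trans. {\bf 3}, 1789 (1972).
\bibitem{Grinfeld} M. A. Grinfeld, Sov. Phys. Dokl. {\bf 31}, 831 (1986).
\bibitem{YS} W. H. Yang and D. J. Srolovitz, Phys. Rev. Lett. {\bf 71}, 1593 (1993).
\bibitem{CG} C. H. Chiu and H. Gao, Int. J. Solids Struct. {\bf 30}, 2983 (1993).
\bibitem{BS} E. A. Brener and R. Spatschek, Phys. Rev. E {\bf 67}, 016112 (2003).
\bibitem{LPPZ} T.-S. Lo, A. Pomyalov, I. Procaccia and J. Zylberg, Phys. Rev. E {\bf 78}, 027101 (2008); arXiv:0802.3404.
\bibitem{SBP} R. Spatschek, E. A. Brener and D. Pilipenko, Phys. Rev. Lett. {\bf 101}, 205501 (2008); arXiv:0803.0948.
\bibitem{FJM} N. Fusco, V. Julin and M. Morini, Commun. Math. Phys. {\bf 362}, 571 (2018).
\bibitem{DKS} G. Dziuk, E. Kuwert and R. Sch\"atzle, SIAM J. Math. Anal. {\bf 33}, 1228 (2002).
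\bibitem{Chou} K.-S. Chou, Hokkaido Math. J. {\bf 32}, 1 (2003).
\bibitem{Wheeler} G. Wheeler, Ann. Mat. Pura Appl. {\bf 192}, 931 (2013); arXiv:1201.3735.
\bibitem{FR} E. B. Fabes and N. M. Rivi\`ere, Studia Math. {\bf 27}, 19 (1966).
\bibitem{DZ} H. Dong and H. Zhang, Calc. Var. Partial Differ. Equ. {\bf 54}, 47 (2015); arXiv:1307.5013.
\bibitem{Simon} L. Simon, Calc. Var. Partial Differ. Equ. {\bf 5}, 391 (1997).
\bibitem{White} B. White, Ann. Math. {\bf 161}, 1487 (2005).
\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet, Duke Math. J. {\bf 139}, 555 (2007).
\bibitem{Langer} J. S. Langer, Phys. Rev. E {\bf 62}, 1351 (2000).
\bibitem{Rice} J. R. Rice, J. Appl. Mech. {\bf 34}, 287 (1967).
\bibitem{Bonnet} A. Bonnet, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 13}, 485 (1996).
\bibitem{Lindqvist} P. Lindqvist, Ricerche Mat. {\bf 44}, 269 (1995).
\bibitem{Lieberman} G. M. Lieberman, Nonlinear Anal. {\bf 12}, 1203 (1988).
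\bibitem{Edwards} M. Edwards, A. Gerhardt-Bourke, J. McCoy, G. Wheeler and V.-M. Wheeler, J. Elasticity {\bf 119}, 191 (2015); arXiv:1505.02978.
\end{thebibliography}
\end{document}
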